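\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[text={6.3in,8.5in},centering,letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\s}{\mathfrak s}
\newcommand{\tc}{\mathfrak t}
\newcommand{\rc}{\mathfrak r}
\newcommand{\m}{\mathfrak m}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\uHF}{\underline{HF}}
\newcommand{\uPhi}{\underline{\Phi}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title[Nonorientable surfaces in the complex projective plane]{Nonorientable surfaces in the complex projective plane: the complete geography}
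\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massey determined which pairs $(e,h)$ occur as the normal Euler number and the genus of a closed nonorientable surface in $S^4$. The corresponding problem in $\CP$, a nonorientable counterpart of the Thom conjecture, has been studied by Lawson, by Levine, Ruberman, and Strle, and by Saint-Criq. We solve it for smooth surfaces. In the nonzero mod $2$ homology class, the pairs that occur are those with $e\equiv 2h+1 \pmod 4$ and $1-2h\leq e\leq 2h+5$, other than $(7,1)$ and $(9,2)$. The new ingredient is the sharp inequality $e\leq \sigma(X)+2h+4$ for characteristic surfaces in a nonspin 4--manifold $X$ with $H_1(X)=0$ and $b^+(X)=1$. Its proof uses the conjugation symmetry of Heegaard Floer homology with twisted coefficients. We also solve the problem in $\CP\#\CPb$.
\end{abstract}

\maketitle

\section{Introduction}

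A basic way to study a smooth 4--manifold is to ask for the simplest surface in each of its homology classes. For orientable surfaces in $\CP$ the answer is the Thom conjecture, proved by Kronheimer and Mrowka \cite{km}. A nonorientable surface has only a mod 2 homology class, and this class does not determine its self-intersection. The genus must therefore be studied together with a second number.

\begin{defn}
Let $F$ be a closed, connected surface, smoothly embedded in an oriented 4--manifold $X$. Write $h(F)=2-\chi(F)$, and let $e(F)$ be the normal Euler number of $F$. When $F$ is nonorientable, $h(F)$ is its \textit{genus}. A pair $(e,h)$ is \textit{realizable} in a class $\xi\in H_2(X;\Z/2)$ if it equals $(e(F),h(F))$ for a nonorientable $F$ representing $\xi$.
\end{defn}

\noindent Throughout, a pair $(e,h)$ consists of integers with $h\geq 1$. Whitney conjectured, and Massey \cite{massey} proved, that the realizable pairs in $S^4$ are those with $e\equiv 2h\pmod 4$ and $|e|\leq 2h$. We consider the next case.

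\begin{question}\label{q:main}
Which pairs $(e,h)$ are realizable in each of the two classes of $H_2(\CP;\Z/2)$?
\end{question}

\noindent Massey's argument uses the two-fold branched cover, and it applies equally well to the zero class of $\CP$. In the nonzero class there is no such cover. Lawson \cite{lawson} treated projective planes using gauge theory. For arbitrary genus, the best result that we know of is due to Levine, Ruberman, and Strle \cite[Section 10]{lrs}, whose bounds give
\begin{equation}\label{eq:old}
1-2h\leq e\leq 10h-7.
\end{equation}
The first inequality is sharp, but the second leaves a gap that grows linearly with $h$. Saint-Criq \cite{saint-criq} met the same problem in work on flexible curves, where the least genus was left undetermined for positive odd $e$.

We answer Question \ref{q:main}.

\begin{thm}\label{thm:cp2}
A pair $(e,h)$ is realizable in the nonzero class of $H_2(\CP;\Z/2)$ if and only if
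\[
e\equiv 2h+1 \pmod 4,\qquad 1-2h\leq e\leq 2h+5,\qquad\text{and}\qquad (e,h)\neq (7,1),\,(9,2).
\]
It is realizable in the zero class if and only if $e\equiv 2h\pmod 4$ and $-2h\leq e\leq 2h+4$.
\end{thm}

\noindent See Figure \ref{fig:cp2}. In particular, for every odd $e\geq 11$, the least genus of a nonorientable surface in $\CP$ with normal Euler number $e$ is $(e-5)/2$. It is attained by the connected sum of a cubic curve with projective planes.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.28cm,y=0.55cm]
\draw[->] (-13,0)--(20,0) node[right]{$e$};
\draw[->] (0,0)--(0,6.8) node[above]{$h$};
\foreach \x in {-11,-7,...,17} {\draw (\x,0.1)--(\x,-0.1) node[below]{\scriptsize $\x$};}
\foreach \y in {1,...,6} {\foreach \x in {0,...,\y} {\fill ({1-2*\y+4*\x},\y) circle (2pt);}}
\foreach \y in {3,...,6} {\draw ({2*\y+5},\y) circle (2pt);}
\node at (7,1) {$\times$};
\node at (9,2) {$\times$};
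\end{tikzpicture}
\caption{The realizable pairs with $h\leq 6$ in the nonzero class. Solid points are built from a line and hollow points from a cubic. The two crosses are not realizable.}
\label{fig:cp2}
\end{figure}

The new part of Theorem \ref{thm:cp2} is the inequality $e\leq 2h+5$. It is a case of the following result. Recall that $F\subset X$ is \textit{characteristic} if its mod 2 class is dual to $w_2(X)$.

\begin{thm}\label{thm:bound}
Let $X$ be a closed, connected, oriented, smooth 4--manifold which is not spin, with $H_1(X;\Z)=0$ and $b^+(X)=1$. Every closed, connected, nonorientable characteristic surface $F$ smoothly embedded in $X$ satisfies
\[
e(F)\leq \sigma(X)+2h(F)+4.
\]
\end{thm}

Our approach follows Allen's study \cite{allen} of the geography of surfaces in $B^4$ bounded by a knot. There, one fills wedges in the $(e,h)$--plane by adding projective planes to a few known surfaces. A point outside these wedges yields a 4--manifold with a restricted intersection form, which one tries to rule out using Heegaard Floer gradings or a Rokhlin-type congruence. In \cite{allen} this manifold is a definite branched cover. We use the exterior of the surface instead, as do Batson \cite{batson} and Levine, Ruberman, and Strle \cite{lrs}. For the inequality that we need, the exterior has $b^+=1$, so its map on $HF^\infty$ vanishes and the $d$--invariant inequality does not apply. However, the exterior is spin, and we extract a grading bound from the conjugation symmetry.

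As a second application of Theorem \ref{thm:bound}, we find all realizable pairs in $\CP\#\CPb$.

\section{Background}\label{sec:background}

This section describes the neighborhood of a nonorientable surface, collects the known restrictions on $(e,h)$, and states the facts from Heegaard Floer theory that we need. All manifolds are smooth, 3-- and 4--manifolds are connected and oriented, and singular homology has integer coefficients unless we indicate otherwise.

\subsection{The normal Euler number}\label{sec:euler}

The number $e(F)$ is the signed count of intersections between $F$ and a transverse push-off, where the two sheets at each intersection are given the same local orientation. If $F$ is orientable, then $e(F)=[F]^2$. A 4--ball contains projective planes with $e=2$ and with $e=-2$. Taking connected sums of $F$ with these shows that all pairs
\begin{equation}\label{eq:wedge}
\bigl(e(F)+2i-2j,\ h(F)+i+j\bigr),\qquad i,j\geq 0,\quad i+j\geq 1,
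\end{equation}
are realizable in the class of $F$, whether or not $F$ is orientable.

Let $N_{h,e}$ be the tubular neighborhood of a nonorientable surface with invariants $(e,h)$, and let $Q_{h,e}=\partial N_{h,e}$. Then $-Q_{h,e}=Q_{h,-e}$ as circle bundles. Twice the fiber is zero in $H_1(Q_{h,e})$, so every class in $H^1(Q_{h,e})$ is pulled back from the surface.

\begin{exmp}\label{ex:diagram}
We recall the standard Kirby diagram of $N_{h,e}$; see \cite{gompf-stipsicz, lrs}. Let $C\cup A_1\cup\dots\cup A_h$ be the connected sum, along the component $C$, of $h$ copies of the positive torus link $T(2,4)$. Put a dot on each $A_i$ and give $C$ the framing $e+2h$. In the complement of the $A_i$, the unknot $C$ bounds a boundary sum of $h$ M\"obius bands, which induces the framing $2h$. Together with the core of the 2--handle, this surface forms the zero section. A meridian of $C$ is a fiber of $Q_{h,e}$.
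\end{exmp}

\subsection{Bounds and obstructions}

In this subsection, $X$ is closed with $H_1(X)=0$, and $F\subset X$ is a nonorientable surface with invariants $(e,h)$.

\subsubsection{The signature}

The following inequality is classical.

\begin{thm}[see \cite{massey, rokhlin}]\label{thm:signature}
If $[F]=0$ in $H_2(X;\Z/2)$, then $\left|\sigma(X)-\frac e2\right|\leq b_2(X)+h$.
\end{thm}

\noindent Indeed, the two-fold cover branched over $F$ has second Betti number $2b_2(X)+h$ and signature $2\sigma(X)-e/2$. The $(-1)$--eigenspace of the covering involution thus has dimension $b_2(X)+h$ and signature $\sigma(X)-e/2$.

\subsubsection{Congruences}

There is one congruence for all surfaces, and a stronger one for characteristic surfaces.

\begin{thm}[Yamada \cite{yamada}; Guillou--Marin \cite{guillou-marin}]\label{thm:congruence}
If $x\in H_2(X)$ reduces to $[F]$, then $e\equiv x^2+2h\pmod 4$. If $F$ is characteristic, then
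\[
e\equiv \sigma(X)-2\beta\pmod{16},
\]
where the Brown invariant $\beta\in\Z/8$ of $F$ is a sum of $h$ terms, each equal to $\pm1$.
\end{thm}

\subsubsection{The $d$--invariant}

The first inequality of \eqref{eq:old} comes from the next theorem.

\begin{thm}[Levine--Ruberman--Strle \cite{lrs}]\label{thm:lrs}
If $X$ is positive definite and $\ell$ is the least square of an integral lift of $[F]$, then $e\geq \ell-2h$.
\end{thm}

\subsection{Heegaard Floer homology}

Floer groups have coefficients in $\F=\Z/2$. For a torsion $\Spinc$--structure $\tc$ on $Y$ they are $\Q$--graded, and there is an exact sequence
\begin{equation}\label{eq:les}
\cdots\to HF^-_k(Y,\tc)\to HF^\infty_k(Y,\tc)\xrightarrow{\ \pi\ }HF^+_k(Y,\tc)\to HF^-_{k-1}(Y,\tc)\to\cdots.
\end{equation}
The top degree of $HF^-(S^3)$ is $-2$. A $\Spinc$ cobordism $(W,\s)$ induces maps $\Phi_{W,\s}$ which commute with this sequence. If $\s$ is torsion on both ends, they have degree
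\begin{equation}\label{eq:degree}
\frac{c_1(\s)^2-2\chi(W)-3\sigma(W)}{4}.
\end{equation}
When a spin structure on $W$ is understood, we write $\Phi_W$ for the map of the induced $\Spinc$--structure. The properties below are from \cite{os-triangles}, except that (5) is from \cite[Section 9]{os-graded} and (6) is from \cite{os-properties, os-graded}. For naturality over $\F$, see \cite{jtz, zemke}.

\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm:maps}
$ $
\begin{enumerate}
\item If $W=W_1\cup_Y W_2$, then $\Phi_{W_2,\s_2}\Phi_{W_1,\s_1}$ is the sum of the maps $\Phi_{W,\s}$ over all $\s$ restricting to $\s_1$ and $\s_2$. There is at most one such $\s$ if $H^1(W_1)\to H^1(Y)$ is onto.
\item For any $\s$ on $W\#\CPb$, the induced map is $U^k\Phi_{W,\s|_W}$ for some $k\geq0$.
\item There are conjugation isomorphisms $\iota\colon HF^\circ(Y,\tc)\to HF^\circ(Y,\bar\tc)$ which preserve degree, commute with \eqref{eq:les}, and satisfy $\Phi_{W,\bar\s}\,\iota=\iota\,\Phi_{W,\s}$.
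\item If $b^+(W)>0$, then $\Phi_{W,\s}$ vanishes on $HF^\infty$.
\item If both ends of $W$ are rational homology spheres and $b_1(W)=b^+(W)=0$, then $\Phi_{W,\s}$ is an isomorphism on $HF^\infty$.
\item Let $Z_n$ denote $n$--surgery on a null-homologous knot in $Z$. There is an exact triangle
\[
\cdots\to HF^+(Z)\to HF^+(Z_n)\to HF^+(Z_{n+1})\to HF^+(Z)\to\cdots,
\]
in which each map is the sum, over all $\Spinc$--structures, of the maps of a 2--handle cobordism. The same holds for $\HFh$.
\end{enumerate}
\end{thm}

The group $H_1(Y)/\mathrm{Tors}$ acts on $HF^\infty(Y,\tc)$. If $Y$ is the outgoing end of $W$, a class that is torsion in $H_1(W)$ annihilates the image of $\Phi_{W,\s}$. When the triple cup product on $H^1(Y)$ vanishes, $Y$ has \textit{standard} $HF^\infty$ in the sense of \cite{os-graded}; see \cite{lidman} and \cite[Section 3]{lrs}. We use the following cases of \cite[Propositions 9.3 and 9.4]{os-graded}.

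\begin{thm}[Ozsv\'ath--Szab\'o]\label{thm:handles}
Let $Z_n$ be $n$--surgery on a null-homologous knot in $Z$, and suppose that the triple cup products of $Z$ and $Z_n$ vanish. In every $\Spinc$--structure which is torsion on both ends,
\begin{enumerate}
\item if $n>0$, the reversed trace, a cobordism from $Z_n$ to $Z$ with $b^-=1$, induces an isomorphism on $HF^\infty$;
\item if $n=0$, the trace from $Z$ to $Z_0$ induces an injection on $HF^\infty$.
\end{enumerate}
\end{thm}

Finally, let $R=\F[H^1(Y)]$, and let $\tc$ be torsion. The totally twisted groups $\uHF^\circ(Y,\tc)$ are the homology groups of complexes which are free of finite rank over $R$ in each degree. Tensoring with the trivial module $\F$ gives back the untwisted complexes, and \eqref{eq:les} has a twisted version. Part (1) of the next theorem is \cite[Theorem 10.12]{os-properties}, part (2) is from \cite[Section 3]{os-triangles}, and part (3) is the twisted form of Theorem \ref{thm:maps}(3), for which see \cite{jabuka-mark}.

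\begin{thm}[Ozsv\'ath--Szab\'o; Jabuka--Mark]\label{thm:twisted}
Let $W$ be a spin cobordism with $b_1(W)=0$ from a rational homology sphere $(Y',\tc')$ to $(Y,\tc)$.
\begin{enumerate}
\item $\uHF^\infty(Y,\tc)\cong\F[U,U^{-1}]$, with $H^1(Y)$ acting trivially.
\item The maps $\Phi_W$ lift to maps $\uPhi_W\colon HF^\circ(Y',\tc')\to\uHF^\circ(Y,\tc)$ of the same degree which commute with \eqref{eq:les}. They are well defined up to the action of an element of $H^1(Y)$.
\item Conjugation gives a degree-preserving automorphism $J$ of $\uHF^+(Y,\tc)$, semilinear with respect to inversion in $H^1(Y)$, and $\uPhi_W\,\iota=J\,\uPhi_W$ up to the action of an element of $H^1(Y)$.
\end{enumerate}
\end{thm}

\section{The geography problem for the complex projective plane}

We first see how far the results above go toward Question \ref{q:main}. A line in $\CP$ is a sphere with $e=1$, and it represents the nonzero class. By \eqref{eq:wedge}, it produces every pair with
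\[
e\equiv 2h+1\pmod 4\qquad\text{and}\qquad |e-1|\leq 2h.
\]
A smooth cubic is a torus with $e=9$ in the same mod 2 class. Adding $h-2$ projective planes with $e=2$ gives the further pairs $(2h+5,h)$ for $h\geq3$. Smooth curves of higher odd degree give nothing new, since a curve of degree $d$ has $e-2h=5-(d-3)^2$. On the other hand, \eqref{eq:old} and Theorem \ref{thm:congruence} allow infinitely many more pairs, beginning with a Klein bottle with $e=13$. Theorem \ref{thm:bound} removes all of them.

\begin{proof}[Proof of Theorem \ref{thm:cp2}, assuming Theorem \ref{thm:bound}]
We have just realized all the listed pairs in the nonzero class. Conversely, a surface in this class is characteristic. Theorems \ref{thm:congruence}, \ref{thm:lrs}, and \ref{thm:bound} give $e\equiv 2h+1\pmod4$ and $1-2h\leq e\leq 2h+5$. By Theorem \ref{thm:congruence}, $e\equiv-1$ or $3\pmod{16}$ when $h=1$, and $e\equiv-3$, $1$, or $5\pmod{16}$ when $h=2$. This rules out $(7,1)$ and $(9,2)$.

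In the zero class, the conditions are necessary by Theorems \ref{thm:signature} and \ref{thm:congruence}. To realize the pairs, apply \eqref{eq:wedge} to an unknotted sphere and to a conic, which is a sphere with $e=4$.
\end{proof}

\section{Proof of Theorem \ref{thm:bound}}

The proof rests on three lemmas. The first locates the Floer homology of $Q_{h,e}$. The second finds a relation in the Floer homology of the boundary of a spin manifold with $b^+=1$. The third turns that relation into a bound on degrees.

\subsection{The circle bundle}

Over a disk in the base surface, $N_{h,e}$ and $Q_{h,e}$ restrict to $D^2\times D^2$ and $D^2\times S^1$. Call a spin structure on $Q_{h,e}$ \textit{odd} if its restriction to $D^2\times S^1$ does not extend over $D^2\times D^2$. Two spin structures which induce the same $\Spinc$--structure differ by the reduction of a class in $H^1(Q_{h,e})$, and such a class vanishes on the fiber. So either both are odd or neither is. We call a $\Spinc$--structure \textit{odd} if it is induced by an odd spin structure.

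Levine, Ruberman, and Strle \cite[Section 5]{lrs} computed the correction terms of $Q_{h,e}$ in these structures. We need a statement about the whole group, which we derive from the case $h=1$ of their computation.

\begin{lem}\label{lem:bundle}
If $\tc$ is odd, then $\HFh(Q_{h,e},\tc)$ is supported in degrees $\frac{e-2}4$ and $\frac{e+2}4$.
\end{lem}

\begin{proof}
We induct on $h$. The manifold $Q_{1,e}$ is elliptic or is $\mathbb{RP}^3\#\mathbb{RP}^3$, so it is an L--space. Two of its four $\Spinc$--structures extend over $N_{1,e}$, and by \cite{lrs} the other two have $d$--invariants $(e\pm2)/4$. The restriction $H^2(N_{1,e})\to H^2(Q_{1,e})$ is injective, since $H_2(N_{1,e})=0$. An extension of $\tc$ would therefore have $c_1=0$ and be induced by a spin structure on $N_{1,e}$. This is impossible because $\tc$ is odd, and the case $h=1$ follows.

Let $h\geq2$, and view Example \ref{ex:diagram} as a surgery diagram in which each $A_i$ has framing $0$. Deleting $A_h$ gives $Z=Q_{h-1,e+2}$. In the complement of the other components, the 0--framed longitudes of $A_h$ and $A_1$ are homologous to twice the meridian of $C$, and neither links $A_h$. Hence $A_h$ is null-homologous in $Z$, with Seifert framing $0$. Surgery on it gives $Z_0=Q_{h,e}$. To identify $Z_1$, blow down $A_h$. This lowers the framing of $C$ by $4$ and changes a summand $T(2,1)$ of $C$ into $T(2,-1)$, which is still trivial. Thus $Z_1=Q_{h-1,e-2}$, and we have an exact sequence
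\[
\HFh(Q_{h-1,e+2})\xrightarrow{\ f\ }\HFh(Q_{h,e})\xrightarrow{\ g\ }\HFh(Q_{h-1,e-2}).
\]

Let $W$ be the cobordism inducing $f$ or $g$. Seen from $Z_0$, it consists of a 2--handle attached along the meridian of $A_h$, and some class in $H^1(Z_0)$ takes the value $1$ on this meridian. So $H^2(W)\to H^2(Z_0)$ is an isomorphism. It follows that $\tc$ extends uniquely over $W$, and that the extension is induced by a spin structure. Its map has degree $-\frac12$ by \eqref{eq:degree}. A neighborhood of a small meridian of $C$ is a fibered solid torus in both ends of $W$, and $W$ is a product over it. The extension is therefore odd on the other end as well.

Now let $y\in\HFh_k(Q_{h,e},\tc)$ be nonzero. If $g(y)\neq0$, induction gives $k-\frac12=\frac{e-2\pm2}{4}$. Otherwise $y$ is in the image of $f$, and hence in the image of the one summand of $f$ that lands in $\tc$. Induction then gives $k+\frac12=\frac{e+2\pm2}4$. In both cases $k=\frac{e\pm2}4$.
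\end{proof}

\subsection{Spin manifolds with $b^+=1$}

The next lemma is a relative form of Donaldson's theorem \cite{donaldson} on closed spin manifolds with $b^+=1$. Lin \cite{lin} proved analogous statements in $\mathrm{Pin}(2)$--monopole Floer homology. The operator $1+\iota$ is the basis of the involutive theory of Hendricks and Manolescu \cite{hendricks-manolescu}, and for traces of knots in $S^3$ the lemma is closely related to the computation of involutive correction terms of even surgeries in \cite{hhsz}. We give a proof that uses only maps on homology.

\begin{lem}\label{lem:spin}
Let $V$ be a compact spin 4--manifold with $H_1(V)=0$ and $b^+(V)=1$, whose boundary $(Y,\tc)$ is a rational homology sphere. There is a nonzero $\theta\in HF^\infty(Y,\tc)$ of degree $-\frac{\sigma(V)}4-2$ such that
\[
\pi(\theta)=x+\iota x\qquad\text{for some }x\in HF^+(Y,\tc).
\]
\end{lem}

\begin{proof}
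First we choose a handle decomposition. Start with one that has a single 0--handle, $m$ 1--handles, and no 4--handles. Let $v$ be a cellular 2--cycle with $v^2>0$. Add a canceling 2--handle and 3--handle, and let $z$ be the class of the new 2--handle. For large $k$, the cycle $kv+z$ is primitive and has square $n>m$. Since $H_1(V)=0$, after handle slides we may assume that one 2--handle represents $kv+z$, and that $m$ others cancel the 1--handles homologically. We call the latter the \textit{canceling handles}.

The union of the 0-- and 1--handles has boundary $Z=\#^m(S^1\times S^2)$. The handle representing $kv+z$ is attached with framing $n$ along a null-homologous knot $K\subset Z$. The triple cup product of $Z_n$ agrees with that of $Z$, so it vanishes. Consider the triangle
\[
HF^+(Z)\xrightarrow{\ f_1\ }HF^+(Z_n)\xrightarrow{\ f_2\ }HF^+(Z_{n+1})\xrightarrow{\ f_3\ }HF^+(Z),
\]
with cobordisms $W_1,W_2,W_3$. Here $W_1\subset V$ is spin; let $\tc_0$ be the resulting $\Spinc$--structure on $Z_n$. The cobordism $W_2$ is a $(-1)$--framed handle along a meridian $\mu$ of $K$, and $W_3$ is a $(-1)$--framed handle along a meridian of $\mu$. Blowing down the latter shows that
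\begin{equation}\label{eq:blowup}
W_2\cup W_3=\overline W\#\CPb,
\end{equation}
where $\overline W$ is a 0--framed handle along $\mu$. This is $W_1$ reversed, so it also carries a spin structure extending $\tc_0$. The map $\pi$ is onto for $Z$, and $b^+(W_1)=1$. By Theorem \ref{thm:maps}(4), $f_1=0$, and so $f_2$ is injective.

The group $HF^-(Z)$ has a unique nonzero element in its top degree $\frac m2-2$. It is the image of the generator of $HF^-(S^3)$ under the 1--handle map. Let $a$ be its image in $HF^\infty(Z)$, so that $\iota a=a$ and $\pi(a)=0$. By Theorem \ref{thm:handles}(1), there is a unique
\[
\theta_0\in HF^\infty(Z_n,\tc_0)\qquad\text{with}\qquad\Phi_{\overline W}(\theta_0)=a.
\]
It has degree $\frac m2-\frac94$, and uniqueness gives $\iota\theta_0=\theta_0$.

We claim that
\begin{equation}\label{eq:vanish}
\Phi_{\overline W,\s}(\pi\theta_0)=0\qquad\text{for every }\s\text{ extending }\tc_0.
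\end{equation}
These $\s$ are indexed by $j\in\Z$, where $c_1(\s)$ takes the value $2nj$ on a capped Seifert surface for $K$. The structure with $j=0$ is the spin structure, and there the image is $\pi(a)=0$. For $j\neq0$ we have $c_1(\s)^2=-4nj^2$, so the image has degree $\frac m2-2-nj^2<-\frac m2$. Since $HF^+(Z)$ vanishes below degree $-\frac m2$, this proves \eqref{eq:vanish}.

Next, no $\Spinc$--structure on $W_2$ extending $\tc_0$ is self-conjugate. Otherwise we could glue it to the spin structure on $W_1$, and obtain a $\Spinc$--structure on $W_1\cup W_2$ whose Chern class vanishes on both pieces. The two pieces span $H_2(W_1\cup W_2;\Q)$, because $H_1(Z_n;\Q)$ injects into $H_1(W_1;\Q)$. The Chern class would then vanish on the sphere of square $-1$ given by $\mu$, which is impossible.

Choose one structure $\rc$ from each conjugate pair of extensions of $\tc_0$ over $W_2$, and let $c$ be the sum of the elements $\Phi_{W_2,\rc}(\pi\theta_0)$. Only finitely many terms are nonzero. Since $\iota\theta_0=\theta_0$, Theorem \ref{thm:maps}(3) gives
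\[
f_2(\pi\theta_0)=c+\iota c.
\]
By \eqref{eq:blowup} and Theorem \ref{thm:maps}(1) and (2), $f_3(c)$ is a sum of terms $U^i\Phi_{\overline W,\s}(\pi\theta_0)$. All of these vanish by \eqref{eq:vanish}. Hence $c=f_2(x_0)$ for some $x_0$. As $f_2$ is injective and commutes with $\iota$, we obtain
\begin{equation}\label{eq:norm}
\pi\theta_0=x_0+\iota x_0.
\end{equation}
Because $\tc_0$ is self-conjugate, we may replace $x_0$ by its component in $\tc_0$.

It remains to carry \eqref{eq:norm} to $Y$. Let $P$ and $P'$ be the cobordisms obtained by attaching the canceling handles to $Z_n$ and to $Z$, respectively, with the spin structures coming from $V$. The outgoing end $Y_0$ of $P$ is a rational homology sphere. The 1--handles together with $P'$ form a homology cobordism starting at $S^3$, so $\Phi_{P'}(a)\neq0$ by Theorem \ref{thm:maps}(1) and (5). Thus the map of $\overline W\cup P'$, with the glued $\Spinc$--structure, is nonzero on $\theta_0$. Attaching its handles in the other order shows that $\overline W\cup P'$ begins with $P$. Moreover, $\tc_0$ has only one extension over $P$, since $H^1(Z_n)\to H^2(P,Z_n)$ is onto. So this map factors through $\Phi_P$, and $\Phi_P(\theta_0)\neq0$. Its degree is $-\frac94$.

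The rest of $V$ is a spin cobordism $P''$ from $Y_0$ to $Y$ with $b_1=b^+=0$ and $b^-=1-\sigma(V)$. It induces an isomorphism on $HF^\infty$ of degree $\frac{1-\sigma(V)}4$. Set $\theta=\Phi_{P''}\Phi_P(\theta_0)$ and $x=\Phi_{P''}\Phi_P(x_0)$. Both maps commute with $\iota$ and $\pi$, so the lemma follows from \eqref{eq:norm}.
\end{proof}

\subsection{Twisted coefficients}

We will push the relation of Lemma \ref{lem:spin} forward to a 3--manifold with $b_1>0$. There the untwisted group $HF^\infty$ can have large rank in each degree, and an element of the form $y+\iota y$ need not vanish. Twisted coefficients reduce the rank to one. Behrens and Golla \cite{behrens-golla} used this property to define correction terms for arbitrary 3--manifolds.

\begin{lem}\label{lem:twisted}
Let $W$ be a spin cobordism with $b_1(W)=0$ from a rational homology sphere $(Y',\tc')$ to $(Y,\tc)$. Let $\theta\in HF^\infty(Y',\tc')$ be homogeneous. Suppose that $\pi(\theta)=x+\iota x$ for some $x\in HF^+(Y',\tc')$, and that $\Phi_W(\theta)$ is nonzero of degree $D$. Then $\HFh(Y,\tc)$ is nonzero in some degree greater than or equal to $D+1$.
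\end{lem}

\begin{proof}
Suppose not. A nonzero element of top degree $k$ in $HF^-(Y,\tc)$ is not a multiple of $U$, so it has nonzero image in $\HFh_{k+2}(Y,\tc)$. Hence
\[
HF^-_D(Y,\tc)=HF^-_{D-1}(Y,\tc)=0.
\]

Let $\m$ be the augmentation ideal of $R=\F[H^1(Y)]$. A complex of finitely generated free modules over the local ring $R_\m$ is exact at any place where its reduction mod $\m$ is exact. (Split off acyclic summands until the two adjacent differentials vanish mod $\m$; the module between them is then zero.) Since localization is exact, $\uHF^-_k(Y,\tc)_\m=0$ for $k=D$ and $k=D-1$. Put $M=\uHF^+_D(Y,\tc)$. By the twisted version of \eqref{eq:les}, the map
\[
\pi\colon\uHF^\infty_D(Y,\tc)\to M
\]
becomes an isomorphism after localizing at $\m$.

The element $\uPhi_W(\theta)$ is nonzero, because it lifts $\Phi_W(\theta)$. By Theorem \ref{thm:twisted}(1), it generates $\uHF^\infty_D(Y,\tc)\cong R/\m$. Therefore $M/\m M\cong\F$, and the nonzero element is the class of $\pi\uPhi_W(\theta)$.

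We may take $x$ to be homogeneous of the same degree as $\theta$. Set $y=\uPhi_W(x)\in M$. By Theorem \ref{thm:twisted}(2) and (3),
\[
\pi\uPhi_W(\theta)=\uPhi_W(x+\iota x)=y+g\cdot Jy
\]
for some $g\in H^1(Y)$. Both $g$ and $J$ preserve $\m M$, so they induce automorphisms of $M/\m M\cong\F$. These must be the identity. The right side is then zero in $M/\m M$, a contradiction.
\end{proof}

\subsection{The exterior of the surface}

We now apply the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Write $e=e(F)$, $h=h(F)$, and $\sigma=\sigma(X)$. Let $V$ be the exterior of $F$, so that $Y=\partial V=Q_{h,-e}$. Since $F$ is characteristic, $V$ is spin. The induced structure $\tc$ on $Y$ is odd. If it were not, the spin structure would extend over the complement of a 1--skeleton of $F$, and hence over $X$.

The group $H_2(X,V)\cong H^2(F)\cong\Z/2$ is generated by a normal disk, and $H_2(X)\to H_2(X,V)$ is given by mod 2 intersection with $F$. This map is onto, because the intersection form of $X$ is odd and $F$ is characteristic. Hence $H_1(V)=0$. Also $H_2(V;\Q)\to H_2(X;\Q)$ is onto, so $b^\pm(V)=b^\pm(X)$. Finally,
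\[
\chi(V)=\chi(X)-\chi(F)=b_2(X)+h.
\]

Take a handle decomposition of $V$ with one 0--handle and no 4--handles, and let $V_2$ be the union of the handles of index at most 2. Write $H_2(V_2)=\Lambda\oplus\Lambda_0$, where $\Lambda_0$ is the radical of the intersection form. After handle slides, the 2--handles fall into three groups: one cancels the 1--handles homologically, one represents a basis of $\Lambda$, and one represents a basis of $\Lambda_0$. Let $V_1$ be the union of the 0--handle, the 1--handles, and the first two groups. Then $H_1(V_1)=0$, $b^\pm(V_1)=b^\pm(X)$, and $Y'=\partial V_1$ is a rational homology sphere. Lemma \ref{lem:spin} provides a nonzero $\theta\in HF^\infty(Y',\tc')$ of degree $-\frac\sigma4-2$ with $\pi(\theta)=x+\iota x$, where $\tc'$ is induced by the spin structure.

Let $W$ be the rest of $V$, a spin cobordism from $Y'$ to $Y$. It has $b_1(W)=0$, $\sigma(W)=0$, and $\chi(W)=h-1$. By \eqref{eq:degree}, $\Phi_W(\theta)$ has degree
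\[
D=-\frac\sigma4-2-\frac{h-1}2.
\]

We check that $\Phi_W(\theta)\neq0$, as in the proof of \cite[Theorem 9.15]{os-graded}. Each 2--handle of $W$ represents a class in the radical, so it is attached along a null-homologous knot with framing $0$. After the last of them we reach $\partial V_2=Y\#(\#^k S^1\times S^2)$, where $k$ is the number of 3--handles. The triple cup product of this manifold vanishes, since $H^1(Y)$ is pulled back from $F$. The triple cup product of each earlier level is a restriction of this one, so it vanishes too. By Theorems \ref{thm:handles}(2) and \ref{thm:maps}(1), $\theta$ has nonzero image in $HF^\infty(\partial V_2)$. This image is annihilated by $H_1(\partial V_2)$, which is torsion in the cobordism formed by the 2--handles. It therefore has the form $y\otimes\Theta$, where $0\neq y\in HF^\infty(Y,\tc)$ and $\Theta$ is the lowest generator of $\HFh(\#^kS^1\times S^2)$. The 3--handles send $y\otimes\Theta$ to $y$.

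By Lemma \ref{lem:twisted}, $\HFh(Q_{h,-e},\tc)$ is nonzero in some degree at least $D+1$. By Lemma \ref{lem:bundle}, that degree is at most $\frac{2-e}4$. Thus
\[
-\frac\sigma4-1-\frac{h-1}2\leq\frac{2-e}4,
\]
which is the inequality $e\leq\sigma+2h+4$.
\end{proof}

\begin{rem}
Theorem \ref{thm:bound} is sharp in $\CP\#k\CPb$ for all $k\geq0$ and $h\geq3$. Blowing up $k$ points of a cubic gives a characteristic torus with $e=9-k=\sigma+8$, and we may add $h-2$ projective planes with $e=2$.
\end{rem}

\section{Application to the blown-up plane}

Theorem \ref{thm:bound} applies to both orientations of $X=\CP\#\CPb$, and this settles the geography of $X$. Let $H$ and $E$ be the standard generators of $H_2(X)$, with $H^2=1$ and $E^2=-1$. We use the same letters for their reductions mod 2.

\begin{cor}
The realizable pairs in $\CP\#\CPb$ are as follows:
\begin{enumerate}
\item in the class $0$, those with $e\equiv2h\pmod4$ and $|e|\leq2h+4$;
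\item in the class $H$, those with $e\equiv2h+1\pmod4$;
\item in the class $E$, those with $e\equiv2h-1\pmod4$;
\item in the class $H+E$, those with $e\equiv2h\pmod4$ and $|e|\leq2h+4$, other than $(\pm6,1)$ and $(\pm8,2)$.
\end{enumerate}
\end{cor}

\begin{proof}
There is an orientation-reversing diffeomorphism $\rho$ of $X$ which exchanges $H$ and $E$, and it changes the sign of $e$. The congruences and the exceptions in (4) follow from Theorem \ref{thm:congruence}. The inequality in (1) is Theorem \ref{thm:signature}. The inequality in (4) is Theorem \ref{thm:bound}, applied to $F$ and to $\rho(F)$.

For realizability we apply \eqref{eq:wedge}. In (1), start with an unknotted sphere, a conic, and the image of the conic under $\rho$. In (4), start with a sphere in the class $H-E$, a torus in the class $3H-E$, and the image of the torus under $\rho$. These have squares $0$, $8$, and $-8$. For every $d\geq1$, the class $dH-(d-1)E$ is represented by a sphere of square $2d-1$, a section of the ruling of $X$. These spheres for odd $d$, together with their images under $\rho$ for even $d$, lie in the mod 2 class $H$ and have all squares congruent to $1$ mod $4$. This gives (2), and applying $\rho$ gives (3).
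\end{proof}

\section{Further remarks}

Theorem \ref{thm:cp2} also restricts surfaces bounded by knots. For a surface $F\subset B^4$ with connected boundary, we take $h(F)=b_1(F)$ and define $e(F)$ as in \cite{allen}.

\begin{exmp}
The rational curve $y^{2n}z=x^{2n+1}$ has one singular point, with link $T(2n,2n+1)$. Replace the cone on this knot by a nonorientable surface $F\subset B^4$. The result is a closed surface in the nonzero class with normal Euler number $(2n+1)^2+e(F)$, so
\[
e(F)\leq2h(F)+5-(2n+1)^2.
\]
For $n=1$, translation by $9$ carries the right-hand edge of the geography of the trefoil found in \cite{allen}, including its two missing points, onto the right-hand edge of Figure \ref{fig:cp2}. In general, the Upsilon bound of \cite{oss} gives $e(F)\geq-4n^2-2h(F)$. Together the two inequalities show that $h(F)\geq n-1$, a bound that Binns, Kang, Simone, and Tru\"ol \cite{bkst} obtained using involutive knot Floer homology.
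\end{exmp}

The proof of Lemma \ref{lem:spin} breaks down when $b^+\geq2$, since the cobordism $P''$ then induces zero on $HF^\infty$. Connected sums of cubics suggest the inequality $e\leq\sigma+2h+4b^+$ for characteristic surfaces. This is false for $b^+=3$: in $K3\#\CPb$, which has signature $-17$, the sum of the exceptional sphere and a projective plane has $(e,h)=(1,1)$.

\begin{question}
If $H_1(X)=0$ and $b^+(X)=2$, does every nonorientable characteristic surface in $X$ satisfy $e\leq\sigma(X)+2h+8$?
\end{question}

\end{document}
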